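\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\hole}{\mathscr{C}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Asymptotic behaviour of bounded solutions of the heat equation in an
exterior domain. A short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Key words and phrases:} Heat equation, exterior domain,
bounded data, asymptotic profile, maximum principle, Dirichlet, Neumann and
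Robin conditions.

\noindent\textbf{Mathematical Subject Classification 2020:} 35K05, 35B40, 35B50.

\begin{abstract}
Dom\'inguez-de-Tena and Rodr\'iguez-Bernal proved that a bounded solution of
the heat equation in an exterior domain of $\RN$, $N\geq3$, with Dirichlet,
Robin or Neumann conditions, approaches uniformly the solution in the whole
space multiplied by a harmonic profile. Their rate is $t^{-1/2}$ for $N>3$ and
$t^{-1/2}\log t$ for $N=3$. We derive this theorem from two applications of the
classical maximum principle, with no estimate on the heat kernel of the domain.
The proof gives the bound $C/(|x|+\sqrt t)$ in every dimension $N\geq3$, so it
also removes the logarithm.
\end{abstract}

\section{Introduction}

Let $\Omega=\RN\setminus\hole$, $N\geq3$, be the connected complement of a
smooth compact \emph{hole} $\hole$. We study the large time behaviour of the
solution of
\begin{equation}\label{eq:heat}
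\left\{
\begin{aligned}
u_t-\Delta u&=0 &&\text{in }\Omega\times(0,\infty),\\
B_\theta(u)&=0 &&\text{on }\partial\Omega\times(0,\infty),\\
u(0)&=u_0 &&\text{in }\Omega,
\end{aligned}
\right.
\end{equation}
where $u_0$ is bounded and $B_\theta$ is a Dirichlet, Robin or Neumann boundary
operator. The lasting effect of the hole is described by the \emph{asymptotic
profile} $\Phi^\theta$, which is the limit as $t\to\infty$ of the solution with
$u_0\equiv1$.

For integrable data, the solution behaves like a multiple of $\Phi^\theta$ times
the Gaussian. See Herraiz \cite{H} for Dirichlet conditions and
Dom\'inguez-de-Tena and Rodr\'iguez-Bernal \cite{DR0,DR1} for general ones. In
the Dirichlet case, Ca\~nizo, G\'arriz and Quir\'os \cite{CGQ} obtain rates by
entropy methods, for data with a finite first moment and under a logarithmic
Sobolev hypothesis on the domain.

For bounded data, even the solution $u_\RN$ in the whole space may have a very
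complicated behaviour \cite{VZ}. The main theorem of \cite{DR2}, Theorem 4.2
there, transfers this behaviour to \eqref{eq:heat}. If $u_\RN$ starts from the
extension of $u_0$ by zero, it asserts that, for large $t$,
\begin{equation}\label{eq:old}
\|u(t)-\Phi^\theta u_\RN(t)\|_{L^\infty(\Omega)}\leq
C\|u_0\|_{L^\infty(\Omega)}\times
\begin{cases}
t^{-1/2}\log t&\text{if }N=3,\\
t^{-1/2}&\text{if }N>3.
\end{cases}
\end{equation}
The proof in \cite{DR2}, the only one we know, develops a comparison theory for
very weak solutions. It then estimates Duhamel integrals by means of Gaussian
bounds for the Neumann heat kernel of $\Omega$ \cite{GS}, convolution
inequalities in Lorentz spaces and the decay of $\nabla\Phi^\theta$.

Here we use none of these tools, and we prove in Theorem \ref{thm:main} that
\begin{equation}\label{eq:new}
|u(x,t)-\Phi^\theta(x)u_\RN(x,t)|\leq
\frac{C\|u_0\|_{L^\infty(\Omega)}}{|x|+\sqrt t},
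\qquad x\in\Omega,\quad t>0,
\end{equation}
with $C$ independent of the boundary conditions. This contains \eqref{eq:old}.
To our knowledge, the rate $t^{-1/2}$ is new for $N=3$, and there it cannot be
improved in general (Remark \ref{rem:sharp}).

The idea is to multiply $1-\Phi^\theta$ by the value of $u_\RN$ at a single
point, that is, to work with
\[
w(x,t)=u(x,t)-u_\RN(x,t)+(1-\Phi^\theta(x))\,u_\RN(0,t).
\]
A first comparison, with $1/|x|$, shows that the heat operator applied to $tw$
is $O(1/|x|)$. A second one, with the function $\sqrt{|x|^2+2Nt}-|x|$ plus a
boundary correction, gives $tw=O(\sqrt t)$.

Two ingredients are borrowed. The form of $w$ is the usual composite
approximation of matched asymptotics; for the matching of a harmonic inner
profile with an outer solution in domains with holes, see \cite{H,BQV}. The
boundary correction is a time dependent multiple of the capacitary potential,
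normalised through Hopf's lemma, and this device is taken from Step 2 of the
proof of \cite[Theorem 4.2]{DR2}. No result of \cite{DR2} is used.

Section \ref{sec:prelim} fixes the setting and recalls the properties of $u$ and
$\Phi^\theta$ that give a meaning to the statement. Section \ref{sec:comp}
contains the maximum principle, and Section \ref{sec:asymp} the two comparisons.
The letter $C$ stands for positive constants that depend only on $\Omega$.

\section{Notations and preliminary results}\label{sec:prelim}

The hypotheses are those of \cite{DR2}. We take $N\geq3$. The hole $\hole$ is
the closure of a bounded open set that contains the origin, and
$\Omega=\RN\setminus\hole$ is connected, with boundary of class $C^{2,\alpha}$,
$0<\alpha<1$. We fix $0<r<R$ with $B(0,r)\subset\hole\subset B(0,R)$. With $n$
the unit normal pointing out of $\Omega$, we write
\[
Lv=v_t-\Delta v,\qquad
B_\theta(v)=\sin\Big(\frac\pi2\theta\Big)\frac{\partial v}{\partial n}
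+\cos\Big(\frac\pi2\theta\Big)v .
\]
Here $\theta\in C^{1,\alpha}(\partial\Omega)$, and on each component of
$\partial\Omega$ either $\theta\equiv0$ or $0<\theta\leq1$. Both coefficients of
$B_\theta$ lie in $[0,1]$, and their sum is at least $1$.

For $u_0\in L^\infty(\Omega)$, let $u(t)=S^\theta(t)u_0$ be the semigroup
solution of \eqref{eq:heat}. We need only the following facts about it and about
the profile; see \cite[Sections 2 and 3]{DR0} and
\cite[Section 2, in particular Theorem 2.2]{DR1}.
\begin{itemize}
\item[(i)] The function $u$ belongs to
$C^\infty(\Omega\times(0,\infty))\cap C^1(\Ob\times(0,\infty))$ and satisfies
$Lu=0$ and $B_\theta(u)=0$ pointwise. Moreover
$|u|\leq\|u_0\|_{L^\infty(\Omega)}$, and $u(t)\to u_0$ weakly-$*$ in
$L^\infty(\Omega)$ as $t\to0^+$.
\item[(ii)] The pointwise limit $\Phi^\theta=\lim_{t\to\infty}S^\theta(t)1$
belongs to $C^2(\Ob)$, is harmonic and satisfies $B_\theta(\Phi^\theta)=0$.
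\end{itemize}

It will be convenient to let $u_0$ be any function in $L^\infty(\RN)$, with norm
$\|u_0\|_\infty$. Then $u$ denotes the solution of \eqref{eq:heat} with datum
$u_0|_\Omega$, and $u_\RN(t)=G(t)*u_0$, where
$G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. The setting of \eqref{eq:old} and
\eqref{eq:new} is the case $u_0=0$ in $\hole$. For a unit vector $e$ we have
$\int|\partial_eG|\,dx=(\pi t)^{-1/2}$, and also
$\int|G_t|\,dx\leq\int\big(\frac{|x|^2}{4t^2}+\frac N{2t}\big)G\,dx=N/t$. Hence
\begin{equation}\label{eq:free}
|u_\RN|\leq\|u_0\|_\infty,\qquad
|\nabla u_\RN|\leq\frac{\|u_0\|_\infty}{\sqrt t},\qquad
|\partial_tu_\RN|\leq\frac{N\|u_0\|_\infty}{t}.
\end{equation}

Finally, let $h\in C^2(\Ob)$ be the capacitary potential of the hole: $h$ is
harmonic, $h=1$ on $\partial\Omega$ and $h\to0$ at infinity. (The Kelvin
transform reduces its construction to a Dirichlet problem in a bounded
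$C^{2,\alpha}$ domain, \cite[Theorem 6.14]{GT}.) By the strong maximum principle
and Hopf's lemma \cite[Section 3.2]{GT}, $0<h<1$ in $\Omega$ and
$\partial h/\partial n>0$ on the compact set $\partial\Omega$. So a large
multiple $\psi$ of $h$ has $\psi\geq1$ and $\partial\psi/\partial n\geq1$ on
$\partial\Omega$. Therefore, for every $\theta$,
\begin{equation}\label{eq:psi}
\Delta\psi=0\ \text{ and }\ 0\leq\psi\leq C\ \text{ in }\Omega,\qquad
B_\theta(\psi)\geq1\ \text{ on }\partial\Omega .
\end{equation}

\section{Comparison of bounded classical solutions}\label{sec:comp}

The following maximum principle is classical. We include its proof for
completeness.

\begin{lemma}\label{lem:max}
Let $z\in C(\Ob\times[0,\infty))\cap C^1(\Ob\times(0,\infty))\cap
C^{2,1}(\Omega\times(0,\infty))$ be bounded in $\Ob\times[0,T]$ for every $T>0$.
If $Lz\leq0$ in $\Omega\times(0,\infty)$, $B_\theta(z)\leq0$ on
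$\partial\Omega\times(0,\infty)$ and $z(\cdot,0)\leq0$, then $z\leq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, the function $P=|x|^2+(2N+1)t+(2R+1)\psi\geq0$ satisfies
$LP=1$ and $B_\theta(P)\geq1$. For $\varepsilon>0$, put
$z_\varepsilon=z-\varepsilon P$, so that $Lz_\varepsilon<0$ and
$B_\theta(z_\varepsilon)<0$. If $z_\varepsilon$ were positive somewhere in
$\Ob\times[0,T]$, it would attain a positive maximum over this set at some
$(x_0,t_0)$ with $t_0>0$. If $x_0\in\Omega$, then $Lz_\varepsilon\geq0$ at that
point. If $x_0\in\partial\Omega$, then $\partial z_\varepsilon/\partial n\geq0$
there, and so $B_\theta(z_\varepsilon)\geq0$. Both cases are impossible. Hence
$z\leq\varepsilon P$, and we let $\varepsilon\to0$.
\end{proof}

\section{Asymptotic behaviour for bounded initial data}\label{sec:asymp}

We begin with an estimate that is uniform in time. It is a quantitative form of
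\cite[Theorem 4.1]{DR2}, and its proof does not use the boundary conditions.

\begin{theorem}\label{thm:far}
For every $u_0\in L^\infty(\RN)$, $x\in\Omega$ and $t>0$,
\begin{equation}\label{eq:far}
|u(x,t)-u_\RN(x,t)|\leq\frac{2R}{|x|}\,\|u_0\|_\infty .
\end{equation}
In particular,
\begin{equation}\label{eq:phi}
|1-\Phi^\theta(x)|\leq\frac{2R}{|x|}.
\end{equation}
\end{theorem}

\begin{proof}
Assume $\|u_0\|_\infty=1$ and let $d=u-u_\RN$. Then $|d|\leq2$, which gives
\eqref{eq:far} for $|x|\leq R$.

Set $d=0$ for $t\leq0$. Since $d(t)\to0$ weakly-$*$ as $t\to0^+$, for every
$\varphi\in C_c^\infty(\Omega\times\R)$ we have
\[
\int_\varepsilon^\infty\!\!\int_\Omega d\,(\varphi_t+\Delta\varphi)
=-\int_\Omega d(\varepsilon)\varphi(\varepsilon)\longrightarrow0
\qquad\text{as }\varepsilon\to0^+ .
\]
Thus $Ld=0$ in $\Omega\times\R$ in the sense of distributions. Distributional
solutions of the heat equation are smooth
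\cite[Theorems 3.3.3 and 4.4.1]{Ho}, so $d$ is continuous across $t=0$ in
$\Omega$.

Now $L(1/|x|)=(N-3)/|x|^3\geq0$. Therefore Lemma \ref{lem:max}, in the exterior
domain $\{|x|>R\}$ with Dirichlet conditions, applies to $z=\pm d-2R/|x|$ and
gives \eqref{eq:far}. To get \eqref{eq:phi}, take $u_0\equiv1$ in $\RN$, so that
$u_\RN\equiv1$, and let $t\to\infty$.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $N\geq3$. There exists $C>0$, depending only on $\Omega$, such that for all
$\theta$ as in Section \ref{sec:prelim} and all $u_0\in L^\infty(\RN)$,
\[
|u(x,t)-\Phi^\theta(x)u_\RN(x,t)|\leq\frac{C\|u_0\|_\infty}{|x|+\sqrt t},
\qquad x\in\Omega,\quad t>0 .
\]
In particular,
$\|u(t)-\Phi^\theta u_\RN(t)\|_{L^\infty(\Omega)}\leq C\|u_0\|_\infty\,t^{-1/2}$
tends to zero, and \eqref{eq:old} holds.
\end{theorem}

\begin{proof}
Assume $\|u_0\|_\infty=1$, and write $\Phi=\Phi^\theta$, $U=u_\RN$ and
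$a(t)=U(0,t)$. By \eqref{eq:free},
\begin{equation}\label{eq:a}
|a(t)|\leq1,\qquad |a'(t)|\leq\frac Nt,\qquad
|U(x,t)-a(t)|\leq\frac{|x|}{\sqrt t}.
\end{equation}

\medskip\noindent\textbf{Step 1.}
Let $w=u-U+(1-\Phi)a$. By \eqref{eq:far} and \eqref{eq:phi},
$|w|\leq4R/|x|$. Since $\Phi$ is harmonic and
$B_\theta(u)=B_\theta(\Phi)=0$,
\[
Lw=(1-\Phi)a',\qquad B_\theta(w)=B_\theta(a-U).
\]
As $w$ is bounded, $W=tw$ is continuous in $\Ob\times[0,\infty)$ with
$W(\cdot,0)=0$. From \eqref{eq:free}, \eqref{eq:phi} and \eqref{eq:a} we obtain
\begin{equation}\label{eq:W}
\begin{aligned}
|LW|&=|w+(1-\Phi)\,ta'|\leq\frac{(2N+4)R}{|x|}
&&\text{in }\Omega\times(0,\infty),\\
|B_\theta(W)|&\leq t\big(|\nabla U|+|U-a|\big)\leq(1+R)\sqrt t
&&\text{on }\partial\Omega\times(0,\infty).
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 2.}
We construct a supersolution for \eqref{eq:W}. Let
\[
\rho=\sqrt{|x|^2+2Nt},\qquad Z=\rho-|x| .
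\]
We have $\rho_t=N/\rho$, $\nabla\rho=x/\rho$ and
$\Delta\rho=N/\rho-|x|^2/\rho^3$. Hence, in $\Ob\times(0,\infty)$,
\[
0\leq Z\leq\sqrt{2Nt},\qquad
|\nabla Z|=\frac Z\rho\leq\frac{\sqrt{2Nt}}{r},\qquad
LZ=\frac{|x|^2}{\rho^3}+\frac{N-1}{|x|}\geq\frac{N-1}{|x|}.
\]
Define
\[
Y=5RZ+A\sqrt t\,\psi,\qquad A=1+R+\frac{5R\sqrt{2N}}{r}.
\]
By \eqref{eq:psi}, $L(\sqrt t\,\psi)=\psi/(2\sqrt t)\geq0$. Also
$5(N-1)\geq2N+4$, because $N\geq3$. Therefore
\[
LY\geq\frac{(2N+4)R}{|x|},\qquad
B_\theta(Y)\geq A\sqrt t-5R|\nabla Z|\geq(1+R)\sqrt t,\qquad
0\leq Y\leq C\sqrt t .
\]
In view of \eqref{eq:W}, Lemma \ref{lem:max} applies to $z=\pm W-Y$. We conclude
that $|W|\leq Y$, and so $|w|\leq C/\sqrt t$.

\medskip\noindent\textbf{Step 3.}
By Step 2, \eqref{eq:phi} and \eqref{eq:a},
\[
|u-\Phi U|=|w+(1-\Phi)(U-a)|
\leq\frac C{\sqrt t}+\frac{2R}{|x|}\,\frac{|x|}{\sqrt t}
=\frac{C+2R}{\sqrt t}.
\]
On the other hand, $|u-\Phi U|\leq|u-U|+|1-\Phi|\leq4R/|x|$ by Theorem
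\ref{thm:far}. The two bounds together prove the theorem, since
$\min\{1/|x|,1/\sqrt t\}\leq2/(|x|+\sqrt t)$.
\end{proof}

\begin{remark}
The proof in \cite{DR2} works with the equation for $u-\Phi U$, whose source
term is $2\nabla\Phi\cdot\nabla U$. Its Duhamel integral leads to
$t^{-1/2}\int_{t/2}^{t-1}(t-s)^{-(N-1)/2}\,ds$, which produces the logarithm when
$N=3$. Replacing $U$ by $a(t)$ in the correction eliminates that term. The weight
$t$ then turns the bound $|w|\leq4R/|x|$ into a source term of the same size as
$(1-\Phi)\,ta'$, so that one supersolution controls both.
\end{remark}

\begin{remark}\label{rem:sharp}
Let $N=3$, $\Omega=\{|x|>1\}$, $\theta\equiv0$ and $u_0=1_\Omega$. The solution
is given by the classical formula
\[
u(x,t)=1-\frac1{|x|}+\frac1{|x|}\erf\Big(\frac{|x|-1}{2\sqrt t}\Big),
\]
and $\Phi^0(x)=1-1/|x|$. Since $u_\RN\leq1$, at $|x|=1+\sqrt t$ we have
\[
u-\Phi^0u_\RN\geq u-\Phi^0=\frac{\erf(1/2)}{1+\sqrt t}.
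\]
Hence the rate $t^{-1/2}$ in Theorem \ref{thm:main} is attained.
\end{remark}

\end{document}
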